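# Asymptotic density matrix and purity of the quantum Lévy kicked rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time decoherence of a quantum kicked rotator whose kick amplitudes are perturbed at the instants of a renewal process with tail exponent $\alpha$. No random-phase approximation is made, and the kick and noise strengths are arbitrary. For almost every $\hbar$ we prove that the purity decays at least as fast as the inverse square root of the number of noise events. For $\alpha<1$ we then assume that the noiseless momentum variance grows with an exponent smaller than $\alpha$. Under this assumption the averaged density matrix converges in trace norm, in the mean over quasi-momentum, to a Wright function of the momentum. This fixes both the exponent and the amplitude of the purity decay. For generic quasi-momentum the purity is half of the existing quasiclassical estimate. At zero quasi-momentum the factor of two is restored by parity.

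## I. Introduction

Noise turns a pure quantum state into a mixture, and the time course of this process can be shaped by designing the noise. Cold atoms in a pulsed standing wave, which realize the quantum kicked rotator, are a standard platform for such control. Without noise, dynamical localization stops the growth of the momentum [1]. Fluctuating kick amplitudes restore diffusion, as predicted in Refs. [2,3] and observed in Ref. [4].

Schomerus and Lutz [5,6] proposed to perturb only the kicks selected by a renewal process with waiting-time distribution $w(\tau)\propto\tau^{-1-\alpha}$. For $\alpha<1$, using a random-phase approximation and individually weak noise events, they obtained a Mittag-Leffler decoherence factor $\mathcal D$ and the purity

$$\mathrm{tr}\,\rho^2\approx\mathcal D^2+\mathrm{IPR},\qquad \mathrm{IPR}\approx2\sum_lP(l;t)^2\approx\frac{\hbar}{\sqrt{2\,\mathrm{var}\,p}}. \tag{1}$$

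Here $P(l;t)$ is the momentum distribution, IPR is the inverse participation ratio, and $\mathrm{var}\,p\propto t^\alpha$. The last step rests on a double-sided exponential fitted to numerical data. Nonexponential decoherence has since been studied experimentally with a related protocol, again supported by a random-phase theory [7,8].

Controlled results exist for other models. Schenker proved diffusion on a disordered lattice with Markovian on-site noise [9]. De Roeck and Fröhlich proved diffusion and decoherence for a heavy particle in a thermal bath [10]. In those models spatial coherences are damped at a uniform rate. In the rotator they are not: coherences between momenta whose difference or sum is close to a multiple of $2\pi$ can decay arbitrarily slowly. We know of no controlled result on its purity.

In this paper we control these slow modes and replace Eq. (1) by three theorems, valid for almost every $\hbar$.

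1. The purity is $O(t^{-\alpha/2})$ for $\alpha<1$, $O(\sqrt{\ln t/t})$ for $\alpha=1$, and $O(t^{-1/2})$ for $\alpha>1$. This needs no assumption about localization.
2. For $\alpha<1$, under a weak localization hypothesis, the order $t^{-\alpha/2}$ is exact. The ratio $\mathrm{tr}\,\rho^2/\sum_lP(l;t)^2$ tends to $1$ for almost every quasi-momentum. It tends to $2$ for an even state at zero quasi-momentum.
3. In the same regime the whole density matrix has an explicit limiting form. In the mean over quasi-momentum,

$$\mathrm{tr}\,\rho^2(t)\sim\frac{I_\alpha}{\sqrt{Dt^\alpha}},\qquad I_\alpha=\frac1\pi\int_0^\infty E_\alpha(-x^2)^2\,dx, \tag{2}$$

where $E_\alpha$ is the Mittag-Leffler function and $0<D<\infty$ is a transport coefficient defined in Sec. IV C.

Section II specifies the model and the assumptions. Section III identifies the slow modes and proves the first result. Section IV treats the momentum spreading, and Sec. V derives the density matrix and the purity. Section VI contains the conclusions.

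## II. The Lévy kicked rotator

### A. Model

We use the Hamiltonian of Ref. [6],

$$H=\frac{p^2}{2}+\sum_nK_n\cos\theta\,\delta(t-n+0^+).$$

The standing wave conserves the quasi-momentum $\beta$ of an atom. We write $p=\hbar(\hat l+\beta)$, with $\hat l|l\rangle=l|l\rangle$ for $l\in\mathbb Z$ and $e^{i\theta}|l\rangle=|l+1\rangle$. The rotator on a ring is the case $\beta=0$. Up to a global phase the dynamics has period $2\pi/\hbar$ in $\beta$, and $\langle\cdot\rangle_\beta$ denotes the average over a period. The noiseless Floquet operator is

$$F=F_0e^{-iK\cos\theta/\hbar},\qquad F_0=e^{-ip^2/2\hbar}.$$

At the times $t_m=\tau_1+\dots+\tau_m$ the kick strength is $K+k_m$, which adds a factor $B_m=e^{-ik_m\cos\theta/\hbar}$. All $\tau_m$ and $k_m$ are independent. The $k_m$ share a symmetric probability density with bounded support. The $\tau_m\ge1$ are integers with common distribution $w$, where $w(1)>0$ and $w(\tau)\sim c_0\tau^{-1-\alpha}$, $\alpha>0$. This includes the box and Yule–Simon distributions of Ref. [6].

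Let $N=N(t)$ count the events with $t_m<t$. The propagator and the averaged state are

$$G(t)=F^{t-t_N}B_NF^{\tau_N}\cdots B_1F^{\tau_1},\qquad \rho(t)=\mathbb E[G(t)\rho_0G(t)^\dagger].$$

The initial density matrix $\rho_0$ is arbitrary and fixed in the basis $|l\rangle$, and $P(l;t)=\langle l|\rho(t)|l\rangle$. For pure $\rho_0$, the purity equals the mean fidelity of two independent noise histories.

Let $|x|_{2\pi}$ be the distance from $x$ to $2\pi\mathbb Z$. We assume throughout that, for every $\delta>0$,

$$|a\hbar|_{2\pi}\ge|a|^{-1-\delta}/C_\delta\qquad(a\in\mathbb Z,\ a\ne0). \tag{3}$$

This holds for almost every $\hbar$, and whenever $\hbar/2\pi$ is a quadratic irrational. We call $\beta$ *generic* if likewise $|\hbar(s+2\beta)|_{2\pi}\ge(1+|s|)^{-1-\delta}/C_{\delta,\beta}$ for all $s\in\mathbb Z$ and $\delta>0$. Almost every $\beta$ is generic, by the Borel–Cantelli lemma.

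We write $\|\cdot\|$ for the Hilbert–Schmidt norm and $\|\cdot\|_1$ for the trace norm. Constants $C$ may change from line to line. In Sec. III they depend only on $K$, $\hbar$ and the noise distributions.

### B. Statistical properties of the noise

The natural scale for the number of events is $n(t)=t/\mathbb E\min(\tau,t)$. It is of order $t^\alpha$, $t/\ln t$ and $t$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$, respectively. Since $\min(t_m,t)\le\sum_{j\le m}\min(\tau_j,t)$, Markov's inequality gives

$$\Pr(t_m\ge t)\le m/n(t). \tag{4}$$

For $\alpha<1$, the function $\hat w(z)=\mathbb Ez^\tau$ satisfies

$$1-\hat w(e^{-s})\sim bs^\alpha\quad(s\downarrow0),\qquad 1-|\hat w(e^{i\omega})|^2\ge|\omega|^\alpha/C\quad(|\omega|\le\pi), \tag{5}$$

with $b=c_0\Gamma(1-\alpha)/\alpha$. The second bound follows from $1-|\hat w|^2\ge w(1)\,\mathbb E[1-\cos\omega(\tau-1)]$.

For $\alpha<1$ we also use the classical renewal limit theorems [11]. Each of $N/t^\alpha$, $(t-t_N)/t$ and $(t_{N+1}-t)/t$ converges in distribution to a finite, strictly positive random variable.

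### C. Localization hypothesis

The noiseless spreading is measured by $v_l(\tau)=\sum_{l'}(l'-l)^2|\langle l'|F^\tau|l\rangle|^2$. Sections IV and V concern $\alpha<1$ and use the hypothesis

$$\langle v_0(\tau)\rangle_\beta\le C|\tau|^\gamma\quad\text{for some }0<\gamma<\alpha. \tag{L}$$

This is weaker than the saturation of the variance assumed in Ref. [6]. It is trivial for $K=0$. For $K\neq0$ we do not prove it. The localization theorems of Refs. [12,13] concern weak kicks or a nearest-neighbor model and do not take this form.

For an individual $\beta$ we use instead, again with some $\gamma<\alpha$,

$$\|[F^\tau,f(\hat l)]\|^2\le CR\tau^\gamma\qquad(\tau,R\ge1), \tag{L$_\beta$}$$

for all $f$ supported in $|l|\le R$ with $|f(l+1)-f(l)|\le1$. The left side is at most $\sum_{|l|\le R}[v_l(\tau)+v_l(-\tau)]$, so this is a bound on the variance averaged over initial momenta.

Hypothesis (L) implies (L$_\beta$) for almost every $\beta$, with any exponent $\gamma'\in(\gamma,\alpha)$. Indeed, $\sum_j2^{-j\gamma'}[v_0(2^j)+v_0(-2^j)]$ is integrable in $\beta$, and $v_l(\tau;\beta)=v_0(\tau;\beta+l)$. Birkhoff's theorem therefore gives (L$_\beta$) for all $\tau=2^j$. The remaining $\tau$ follow because $\|[F^\tau,f]\|$ is subadditive in $\tau$.

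## III. Decoherence in momentum space

We follow Nash's strategy [14] of comparing the loss of $\|\rho\|^2$ with $\|\rho\|^2$ itself. Noncommutative Nash inequalities were developed in Refs. [15,16]. The difficulty here is that the noise involves only the single operator $\cos\theta$.

### A. Average over amplitude noise

Let $\mathcal R$ and $\mathcal K$ denote conjugation by $F_0$ and by the regular kick. Put $\mathcal U=\mathcal R\mathcal K$ and $\mathcal NX=\mathbb E[BXB^\dagger]$. These maps do not increase either norm. For fixed waiting times define

$$\rho_m=\mathcal N\mathcal U^{\tau_m}\rho_{m-1},\qquad X_m=\mathcal K\rho_m.$$

Then $\rho(t)=\mathbb E[\mathcal U^{t-t_N}\rho_N]$, and $x_m=\mathbb E\|\rho_m\|^2$ is nonincreasing.

In the angle representation, $\mathcal N$ multiplies the kernel $X(\theta,\theta')$ by $\varphi(\cos\theta-\cos\theta')$, where $\varphi(y)=\mathbb E\cos(ky/\hbar)$. Since $k$ has a density, $1-\varphi(y)^2\ge y^2/C$ for $|y|\le2$. Hence

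$$\|[\cos\theta,X]\|^2\le C(\|X\|^2-\|\mathcal NX\|^2).$$

Both $\mathcal N$ and $\mathcal K$ commute with $[\cos\theta,\cdot\,]$. The loss at event $m$ therefore controls $[\cos\theta,X_m]$. If $\tau_{m+1}=1$, the loss at event $m+1$ controls $[\cos\theta,\mathcal RX_m]$. This happens with probability $w(1)$, independently of $X_m$. With

$$\mathcal E(X)=\|[\cos\theta,X]\|^2+\|[F_0^\dagger\cos\theta F_0,X]\|^2$$

we obtain

$$\mathbb E\,\mathcal E(X_m)\le Cd_m,\qquad d_m=x_{m-1}-x_{m+1}. \tag{6}$$

### B. Diffuson and Cooperon components

Let $U=e^{i\theta}$ and $V=e^{ip}$, so that $VU=e^{i\hbar}UV$. For $\mathbf a\in\mathbb Z^2$ put

$$W_{\mathbf a}=e^{i\hbar a_1a_2/2}U^{a_1}V^{a_2},\qquad c_{\mathbf a}=W_{\mathbf a}+W_{-\mathbf a},\qquad s_{\mathbf a}=W_{\mathbf a}-W_{-\mathbf a}.$$

We call finite linear combinations of the $c_{\mathbf a}$ *even*, and those of the $s_{\mathbf a}$ *odd*. Since $F_0^\dagger UF_0=W_{(1,1)}$, the form $\mathcal E$ measures commutators with $c_{(1,0)}$ and $c_{(1,1)}$.

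With $q=e^{i\hbar(a_2b_1-a_1b_2)/2}$, direct multiplication gives the product-to-sum formulas (cf. Ref. [17])

$$c_{\mathbf a}c_{\mathbf b}=qc_{\mathbf a+\mathbf b}+q^{-1}c_{\mathbf a-\mathbf b},\qquad s_{\mathbf a}s_{\mathbf b}=qc_{\mathbf a+\mathbf b}-q^{-1}c_{\mathbf a-\mathbf b}.$$

Exchanging $\mathbf a$ and $\mathbf b$ replaces $q$ by $q^{-1}$. For nonparallel vectors $q^4\neq1$, so either pair of equations can be solved for $c_{\mathbf a\pm\mathbf b}$. This has two consequences.

First, $c_{(1,0)}$ and $c_{(1,1)}$ generate $c_{(0,1)}$, and then every $c_{\mathbf a}$ through unit steps. By the Leibniz rule, $\|[e,X]\|\le C_e\sqrt{\mathcal E(X)}$ for each even $e$.

Second, $c_{(2,0)}$ is a combination of the two products of $s_{(1,1)}$ and $s_{(1,-1)}$, while $c_{(2,0)}-s_{(1,0)}^2=2$. Thus there are odd operators with $\sum_{j=1}^3o_jo_j'=1$.

Define

$$\Theta X=\sum_jo_jXo_j',\qquad X^\pm=\tfrac12(X\pm\Theta X).$$

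These maps are bounded in both norms. Write $\simeq$ for equality up to $C\sqrt{\mathcal E(X)}$ in Hilbert–Schmidt norm. For fixed odd $o$ and even $e$,

$$\begin{aligned}
(\Theta X)o&=\textstyle\sum_jo_jX(o_j'o)\simeq oX,\\
o(\Theta X)&=\textstyle\sum_j(oo_j)Xo_j'\simeq Xo,\\
e(\Theta X)&=\textstyle\sum_j(eo_j)Xo_j'\simeq(\Theta X)e.
\end{aligned}$$

The third line uses the first, with $o=eo_j$. It follows that $eX^\pm\simeq X^\pm e$ and $oX^\pm\simeq\pm X^\pm o$.

Now introduce the unitary maps

$$\mathcal A_\pm Y=UYU^{\mp1},\qquad \mathcal B_\pm Y=VYV^{\mp1}.$$

Splitting $U$ and $V$ into even and odd parts gives

$$\|(\mathcal A_\pm-1)X^\pm\|+\|(\mathcal B_\pm-1)X^\pm\|\le C\sqrt{\mathcal E(X)}. \tag{7}$$

Conversely, moving $o_j$ through any operator $Y$ gives

$$\|\Theta Y\mp Y\|\le C\big(\|(\mathcal A_\pm-1)Y\|+\|(\mathcal B_\pm-1)Y\|\big). \tag{8}$$

The components $X^+$ and $X^-$ are counterparts of the diffuson and Cooperon of weak-localization theory.

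### C. Elimination of slow coherences

For each sign, $\mathcal A_\pm$ and $\mathcal B_\pm$ commute. We denote their joint spectral values by $(e^{i\xi},e^{i\omega})$. On $|l\rangle\langle l'|$ one has $\omega=\hbar(l-l')$ for the upper sign and $\omega=\hbar(l+l'+2\beta)$ for the lower sign, modulo $2\pi$.

From $F_0^\dagger UF_0=W_{(1,1)}$ we get $\mathcal A_\pm\mathcal R=\mathcal R\mathcal A_\pm\mathcal B_\pm$, and $\mathcal B_\pm$ commutes with $\mathcal R$. Free rotation is therefore a shear,

$$\mathcal R:\ (\xi,\omega)\mapsto(\xi+\omega,\omega).$$

As in the enhancement of dissipation by fluid flows [18], the shear carries slow modes to values of $\xi$ at which they are damped.

Fix $\delta=\min(\alpha,1)/10$. For a large integer $A$ put $M=A^{1+\delta}$. Let $\mathcal P_\pm$ project onto $|\omega|\le1/M$, and define

$$\mathcal S_\pm=\Big(\frac1A\sum_{a=0}^{A-1}\mathcal A_\pm^a\Big)^2,\qquad \mathcal ZX=\sum_\pm\mathcal S_\pm\mathcal P_\pm X^\pm.$$

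We show that $\mathcal Z$ has a small output and that it captures the evolving state.

*Size of $\mathcal ZX$.* Divide the circle of values $p\bmod2\pi$ into equal half-open arcs $I$ with length between $1/2M$ and $1/M$. Let $Q_I$ be the corresponding projectors. For $Y=|\psi\rangle\langle\phi|$, only a bounded number of blocks $Q_IYQ_{I'}$ for each $I$, and for each $I'$, survive $\mathcal P_\pm$.

By Eq. (3), the arcs $I+a\hbar$ with $0\le a<A$ are disjoint for large $A$. The operators $\mathcal A_\pm^a(Q_IYQ_{I'})$ are thus mutually orthogonal, and their average has norm $A^{-1/2}\|Q_I\psi\|\|Q_{I'}\phi\|$. We sum over the blocks with the Cauchy–Schwarz inequality, using that $\mathcal P_\pm$ commutes with $\mathcal A_\pm$. A singular-value decomposition then gives, for all trace-class $X$,

$$\|\mathcal ZX\|\le CA^{-1/2}\|X\|_1. \tag{9}$$

*Approximation by $\mathcal Z$.* Let $X=X_m$ and $X'=X_{m'}$ be separated by $S$ periods, with $2A^\delta\le S\le A^{1/5}$. Set

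$$\eta=A\sqrt{\mathcal E(X)}+A\sqrt{\mathcal E(X')}+S^2/A.$$

Let $\mathcal Q_\pm$ project onto $|\xi|,|\omega|\le1/A$, and put $Y_\pm=\mathcal Q_\pm X^\pm$. Equation (7) gives $X=Y_++Y_-+O(\eta)$.

After $j$ free rotations, $Y_\pm$ has spectrum in $|\xi|\le(j+1)/A$. For either sign, $\|[\cos\theta,Y]\|\le\|(\mathcal A_\pm-1)Y\|$. A kick, noisy or not, therefore changes $\mathcal R^jY_\pm$ by at most $C(j+1)/A$. Telescoping over the $S$ periods yields

$$X'=\mathcal R^SY_++\mathcal R^SY_-+O(\eta).$$

Apply $(1\pm\Theta)/2$ and use Eq. (8). This gives $X'^\pm=\mathcal R^SY_\pm+O(\eta)$. Equation (7) for $X'$ then gives

$$X'^\pm=\mathcal Q_\pm\mathcal R^SY_\pm+O(\eta).$$

On the spectral support of the first term, $|\xi|$, $|\xi-S\omega|$ and $|\omega|$ are all at most $1/A$. No winding around the circle occurs, since $S\ll A$. Hence $|\omega|\le2/(SA)\le1/M$, and $(1-\mathcal P_\pm)X'^\pm=O(\eta)$. Also $\|(1-\mathcal S_\pm)X'^\pm\|\le A\|(\mathcal A_\pm-1)X'^\pm\|=O(\eta)$. Altogether,

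$$\|X'-\mathcal ZX'\|\le CA\big(\sqrt{\mathcal E(X)}+\sqrt{\mathcal E(X')}\big)+CA^{-3/5}. \tag{10}$$

### D. Average over timing noise

Take $m'=m+r$ with $r=\lceil2A^\delta\rceil$. Then $S\ge r$. By Eq. (4), the event $S>A^{1/5}$ has probability $o(1)$ as $A\to\infty$. It is independent of $X_m$, and on it we use $\|X'-\mathcal ZX'\|\le C\|X_m\|$. Equations (6) and (10) give

$$\mathbb E\|X_{m+r}-\mathcal ZX_{m+r}\|^2\le CA^2(d_m+d_{m+r})+CA^{-6/5}+o(1)\,x_m. \tag{11}$$

Average this over $j<m\le2j$, with $r\le j$. The $d_m$ telescope. Using Eq. (9) and the monotonicity of $x_m$, we find

$$x_{4j}\le\big(CA^2/j+o(1)\big)x_j+C/A.$$

Choose $A=\lfloor\varepsilon\sqrt j\rfloor$ with a small fixed $\varepsilon$. For large $j$ this becomes $x_{4j}\le x_j/4+C/\sqrt j$. Iteration gives

$$x_m\le Cm^{-1/2}, \tag{12}$$

uniformly in $\beta$ and $\rho_0$.

To pass to a fixed time, we split according to $m\le N<2m$ for $m=2,4,8,\dots$. On this event $\|\rho_N\|\le\|\rho_m\|$, and either $t_{m/2}\ge t/2$ or $t_{2m}-t_{m/2}\ge t/2$.

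In the first case we condition on the first $m/2$ waiting times and apply Eq. (12) to the next $m/2$ events. In the second case we use $\|\rho_m\|\le\|\rho_{m/2}\|$ and independence. By Eq. (4), both cases contribute at most $Cm^{-1/2}m/n(t)$ to $\mathbb E\|\rho_N\|^2$.

We sum this over $m\le n(t)$. Larger $N$ are covered by Eq. (12), and $\Pr(N<2)\le2/n(t)$. Convexity of the norm now proves the first result.

**Theorem 1.** *Assume Eq. (3). For every $K$, $\alpha>0$, $\beta$ and $\rho_0$,*

$$\mathrm{tr}\,\rho^2(t)\le\mathbb E\|\rho_N\|^2\le C\,n(t)^{-1/2}. \tag{13}$$

## IV. Momentum spreading

From here on $\alpha<1$. We need two facts about the momentum: it is confined to the scale $t^{\alpha/2}$, and its characteristic function converges on that scale.

### A. Sector estimate

Powers of a contraction averaged with a heavy-tailed weight give a sectorial operator [19]. Sectoriality is also Varadhan's condition [20] for extending the Kipnis–Varadhan theory [21] to nonreversible dynamics. We derive the version needed here.

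Let the operators $g=F^\tau$ and $g=B(k)$ act on a Hilbert space through unitaries $\mathcal V_g$. The first example is $\mathcal V_gX=g^\dagger Xg$ on Hilbert–Schmidt operators. One noise cycle is described by

$$\mathcal T=\mathcal W\mathcal N,\qquad\mathcal W=\hat w(\mathcal V_F),\qquad\mathcal N=\mathbb E\mathcal V_B=\mathcal N^\dagger.$$

Let $\tau^*=2^j\tau$, where $j\ge0$ is independent of $\tau$ and has probability $2^{-j-1}$. Then $\Pr(\tau^*>x)\le Cx^{-\alpha}$ and $\mathbb E(\tau^*)^\gamma<\infty$. Define the gradient

$$\nabla X=\big((\mathcal V_B-1)X,\ (\mathcal V_F^{\tau^*}-1)X,\ (\mathcal V_F^{-\tau^*}-1)X\big).$$

It is a function of $(k,j,\tau)$, and we give it the mean-square norm.

Iterating $1-\mathcal V=\frac12(1-\mathcal V)^2+\frac12(1-\mathcal V^2)$ shows that $1-\mathcal W=\mathbb E(1-\mathcal V_F^{\tau^*})^2$. Therefore

$$\begin{aligned}\langle Y,(1-\mathcal T)X\rangle={}&\mathbb E\langle(1-\mathcal V_F^{-\tau^*})Y,(1-\mathcal V_F^{\tau^*})X\rangle\\&+\tfrac12\mathbb E\langle(1-\mathcal V_B)Y,(1-\mathcal V_B)X\rangle\\&-\langle\mathbb E(1-\mathcal V_F^{-\tau})Y,\ \mathbb E(1-\mathcal V_B)X\rangle\\ \equiv{}&\langle\nabla Y,\mathcal C\nabla X\rangle.\end{aligned} \tag{14}$$

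The bounded operator $\mathcal C$ acts only on the labels of the gradient. It has real coefficients and is the same for every action.

The gradient is in turn controlled by the loss of norm:

$$\|\nabla X\|^2\le C(\|X\|^2-\|\mathcal TX\|^2)\le2C\,\mathrm{Re}\langle X,(1-\mathcal T)X\rangle. \tag{15}$$

For the noise component, the characteristic function of $k$ is bounded away from $-1$. Thus $2\langle X,(1-\mathcal N)X\rangle\le C(\|X\|^2-\|\mathcal NX\|^2)$.

For the other components, $\mathbb E|1-e^{i\omega\tau^*}|^2\le C|\omega|^\alpha$. Equation (5) and the spectral theorem then bound these components of $\nabla\mathcal NX$, in square, by $C(\|\mathcal NX\|^2-\|\mathcal W\mathcal NX\|^2)$. Finally, $X-\mathcal NX$ is controlled by the noise component. This proves Eq. (15).

### B. Confinement

Assume (L$_\beta$). Let $f_R(\hat l)$ equal $1$ for $|l|\le R$, vanish for $|l|\ge2R$, and be linear in between. Then $\|\nabla f_R\|^2\le C/R$.

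Put $Y_j=\mathcal T^jf_R-f_R$, so that $Y_{j+1}=\mathcal TY_j+(\mathcal T-1)f_R$. Since $\nabla$ is bounded, Eq. (14) implies $\|(1-\mathcal T)X\|\le C\|\nabla X\|$, and hence $\|\nabla\mathcal TX\|\le C\|\nabla X\|$. Equations (14) and (15) give

$$\begin{aligned}\|Y_{j+1}\|^2&\le\|Y_j\|^2-C^{-1}\|\nabla Y_j\|^2+C\|\nabla Y_j\|\|\nabla f_R\|+C\|\nabla f_R\|^2\\&\le\|Y_j\|^2+C/R.\end{aligned}$$

It follows that

$$|\mathbb E\,\mathrm{tr}[(\rho_{m+j}-\rho_m)f_R]|=|\mathrm{tr}[(\mathbb E\rho_m)Y_j]|\le C\sqrt{x_mj/R}.$$

We chain this bound through the indices $0,1,2,4,\dots,m$ and use Eq. (12). The result is

$$\mathbb E\,\mathrm{tr}[\rho_m(1-f_R)]\le\mathrm{tr}[\rho_0(1-f_R)]+C(\sqrt m/R)^{1/2}. \tag{16}$$

The same bound holds for $X_m$, because one kick changes $f_R$ by $O(1/R)$ in operator norm.

### C. Characteristic function

Assume (L). On the norm closure of the span of the $W_{\mathbf a}$, the functional $\big\langle\langle0|X|0\rangle\big\rangle_\beta$ is a trace. It defines a Hilbert space $\mathfrak h$ in which the $W_{\mathbf a}$ are orthonormal. In this subsection, norms and scalar products refer to $\mathfrak h$ or to its space of gradients.

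For real $\xi$ we use the unitary action

$$\mathcal V_gX=(g^\dagger Xg)\,C_g(\xi),\qquad C_g(\xi)=g^\dagger e^{i\xi\hat l}g\,e^{-i\xi\hat l},$$

and write $\nabla_\xi$ for its gradient. Put $J_g=g^\dagger\hat lg-\hat l$. Then $\partial_\xi C_g=iC_ge^{i\xi\hat l}J_ge^{-i\xi\hat l}$, so $\|C_g-1\|\le|\xi|\|J_g\|$.

Since $\|J_{F^\tau}\|^2=\langle v_0(\tau)\rangle_\beta$, the collection $J=(J_g)$ has finite mean-square norm. For $X$ uniformly bounded in operator norm, dominated convergence gives

$$\nabla_\xi X=\nabla_0X+i\xi\,(g^\dagger Xg)J_g+o(\xi). \tag{17}$$

The kernel of $\nabla_0$ consists of the constants. Indeed, an element of it is invariant under kicks, and hence under $\mathcal R$. As $\mathcal R$ moves $W_{\mathbf a}$ along an infinite orbit when $a_1\ne0$, the element is a Fourier series in $V$. Commutation with $\cos\theta$ leaves only its constant term.

Let $\mathfrak G$ be the closure of the range of $\nabla_0$. By Eqs. (14) and (15), $\mathcal C$ is coercive on $\mathfrak G$. The Lax–Milgram theorem gives a unique $\Psi\in\mathfrak G$ with $\mathcal C(J+\Psi)\perp\mathfrak G$. We define

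$$\sigma=\langle J+\Psi,\mathcal C(J+\Psi)\rangle,\qquad D=\sigma/b. \tag{18}$$

The number $\sigma$ is real, because taking adjoints preserves $J$, $\mathfrak G$ and $\mathcal C$. It is nonnegative, as one sees by applying Eq. (15) to $1+i\xi Y$ with $\nabla_0Y\to\Psi$.

The characteristic function of $P(l;t)$ is $\mathrm{tr}[\rho_0\chi_te^{i\xi\hat l}]$, where $\chi_t=\mathbb E\,C_{G(t)}(\xi)$. Conditioning on the first event gives

$$\chi_t=\Pr(\tau\ge t)\,\mathcal V_F^t1+\sum_{\tau<t}w(\tau)\mathcal V_F^\tau\mathcal N\chi_{t-\tau}.$$

Fix $s>0$ and $\zeta\neq0$, and let $T\to\infty$ with

$$z=e^{-s/T},\qquad\xi=\zeta T^{-\alpha/2},\qquad\lambda=bs^\alpha/\zeta^2.$$

The transform $u=(1-z)\sum_{t\ge1}z^t\chi_t$ has operator norm at most $1$. By (L), $\|\mathcal V_F^t1-1\|\le C|\xi|t^{\gamma/2}$. With $\mathcal T_z=\hat w(z\mathcal V_F)\mathcal N$, Eq. (5) therefore gives

$$(1-\mathcal T_z)u=\lambda\xi^2+o(\xi^2),\qquad(\mathcal T-\mathcal T_z)1=\lambda\xi^2+o(\xi^2). \tag{19}$$

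In both relations the error from replacing $\mathcal V_F^t1$ by $1$ is $O(|\xi|T^{\gamma/2-\alpha})=o(\xi^2)$. As maps on $\mathfrak h$, we also have $\|\mathcal T_z\|\le\hat w(z)$ and $\|\mathcal T-\mathcal T_z\|=O(\xi^2)$. Equation (15) then shows that $\nabla_\xi u=O(\xi)$.

Given $\eta\in(0,1)$, choose a polynomial $Y$ in $U^{\pm1},V^{\pm1}$ with $\|\nabla_0Y-\Psi\|\le\eta$. Put

$$u_0=\frac{\lambda}{\lambda+\sigma},\qquad\tilde u=u_0(1+i\xi Y),\qquad\Delta=u-\tilde u.$$

By Eq. (17), $\nabla_0\Delta/\xi$ is asymptotically bounded, uniformly in $\eta$. Any weak limit $\Delta_0$ of $\Delta$ is therefore a constant. Take a weakly convergent subsequence. Equations (14) and (17), together with $\mathcal C(J+\Psi)\perp\mathfrak G$, give

$$\begin{aligned}\xi^{-2}\langle\Delta,(1-\mathcal T)\tilde u\rangle&=u_0\langle(g^\dagger\Delta g)J_g,\ \mathcal C(J+\Psi)\rangle+O(\eta)+o(1)\\&=\Delta_0^*u_0\sigma+O(\eta)+o(1).\end{aligned}$$

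Combining this with Eq. (19), we obtain

$$\begin{aligned}(\lambda+o(1))\|\Delta\|^2&\le\xi^{-2}\,\mathrm{Re}\langle\Delta,(1-\mathcal T_z)\Delta\rangle\\&=\mathrm{Re}\,\Delta_0^*(\lambda-\sigma u_0-\lambda u_0)+O(\eta)+o(1).\end{aligned}$$

The bracket vanishes and $\eta$ is arbitrary. Hence $u\to s^\alpha/(s^\alpha+D\zeta^2)$ in norm.

This limit is $s$ times the Laplace transform of $E_\alpha(-D\zeta^2x^\alpha)$. The functions $x\mapsto\chi_{\lceil Tx\rceil}$ are uniformly bounded, and the exponentials span a dense subspace of $L^1(0,\infty)$. Averages over intervals of $x$ therefore converge. Moreover, for $t'>t$,

$$\|\chi_{t'}-\chi_t\|\le2\Pr(t_{N(t)+1}<t')+C|\xi|(t'-t)^{\gamma/2}.$$

By Sec. II B this is small when $t$ is of order $T$ and $(t'-t)/T$ is small. The convergence is thus pointwise, and

$$\sum_lP(l;t)\,e^{i\zeta l/t^{\alpha/2}}\longrightarrow E_\alpha(-D\zeta^2) \tag{20}$$

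in mean square over $\beta$. In this last step we approximated $\rho_0$ in trace norm by finite matrices.

Finally, $D>0$. By Eq. (13) and the Cauchy–Schwarz inequality, the window $|l|\le\varepsilon t^{\alpha/2}$ carries probability at most $C\sqrt\varepsilon+o(1)$. This excludes a point mass as the limit.

## V. Purity and fidelity

Equation (20) says nothing about off-diagonal elements or about fine structure of the diagonal. Either could dominate the purity. We now show that, for generic $\beta$, neither does.

### A. Asymptotic form of the density matrix

Assume (L$_\beta$) and put $L=t^{\alpha/2}$. Consider the event

$$\mathcal G=\{\mu L^2<N\le L^2/\mu,\ \ t-t_N\ge\mu t\}.$$

By Sec. II B, $\limsup_t\Pr(\mathcal G^c)\to0$ as $\mu\to0$. By Eq. (13), the complement $\mathcal G^c$ contributes at most $CL^{-1/2}\Pr(\mathcal G^c)^{1/2}$ to $\rho(t)$ in Hilbert–Schmidt norm.

On $\mathcal G\cap\{N=m\}$ we have $\tau_{m+1}\ge\mu t$. So for any $Q_m\ge0$ determined by the first $m$ waiting times,

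$$\mathbb E[Q_N1_{\mathcal G}]\le C_\mu L^{-2}\sum_{\mu L^2<m\le L^2/\mu}\mathbb EQ_m. \tag{21}$$

Apply this first to Eq. (16). The final noiseless stretch changes the expectation of $f_{RL}$ by at most $C\,\mathbb E\|\rho_N\|\,(t^\gamma/RL)^{1/2}=o(1)$. Hence

$$\lim_{R\to\infty}\limsup_{t\to\infty}\sum_{|l|>RL}P(l;t)=0. \tag{22}$$

Next take $A=\lfloor\varepsilon L\rfloor$. Equations (11), (12) and (21) give

$$\mathbb E\big[\|X_N-\mathcal ZX_N\|^21_{\mathcal G}\big]\le C_\mu(\varepsilon^2+o(1))/L.$$

Let $\tilde X_m$ be the restriction of $X_m$ to $|l|,|l'|\le2RL$. If $q_m$ is the probability outside this window, then $\|X_m-\tilde X_m\|_1\le2\sqrt{q_m}$. Equations (9), (16) and (21) give

$$\mathbb E\big[\|\mathcal ZX_N-\mathcal Z\tilde X_N\|^21_{\mathcal G}\big]\le C_\mu\frac{R^{-1/2}+o(1)}{\varepsilon L}.$$

Choosing first $\mu$, then $\varepsilon$, and then $R$, we make all these errors arbitrarily small on the scale $L^{-1/2}$.

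The operators $\tilde X_m^\pm$ are supported in a window of size $O(RL)$, while $\mathcal P_\pm$ selects $|\omega|\le A^{-1-\delta}$. For large $t$, Eq. (3) shows that $\mathcal P_+$ retains only the main diagonal. For generic $\beta$, $\mathcal P_-$ retains nothing. For $\beta=0$, it retains only the antidiagonal $l'=-l$.

The entries along either line have absolute sum at most $\|\tilde X_m^\pm\|_1\le C$. The map $\mathcal S_\pm$ convolves them with a triangular kernel of height $1/A$ and slope $1/A^2$. Therefore

$$\mathcal Z\tilde X_m=h_+(\hat l)+h_-(\hat l)\Pi,\qquad\Pi|l\rangle=|-l\rangle.$$

The functions $h_\pm$ have support of size $O(L)$, values $O(L^{-1})$ and increments $O(L^{-2})$.

It remains to apply $\mathcal U^{t-t_N}\mathcal K^{-1}$. By (L$_\beta$), this changes $h_\pm(\hat l)$ by $O(L^{-3/2}t^{\gamma/2})=o(L^{-1/2})$. At $\beta=0$, the parity $\Pi$ commutes with the dynamics.

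We finally average over $\mathcal G$. For every $\eta>0$ and all large $t$, there are deterministic functions $h_\pm$ with

$$\|\rho(t)-h_+(\hat l)-h_-(\hat l)\Pi\|\le\eta L^{-1/2}. \tag{23}$$

They obey the bounds above, with constants depending on $\eta$ but not on $t$. For generic $\beta$, $h_-=0$.

### B. Purity

By Eq. (22), half of the probability lies in a window of size $O(L)$. Hence $\mathrm{tr}\,\rho^2\ge\sum_lP(l;t)^2\ge1/(CL)$.

Let $\rho_{\rm d}$ be the diagonal part of $\rho$. For generic $\beta$, Eq. (23) gives $\|\rho-\rho_{\rm d}\|=o(L^{-1/2})$. Inside a window of size $O(L)$, the trace norm exceeds the Hilbert–Schmidt norm by at most a factor $O(\sqrt L)$. The remainder is controlled by Eq. (22). Thus $\|\rho-\rho_{\rm d}\|_1\to0$.

For $\beta=0$ and an even initial state, $\rho\Pi=\rho$ holds exactly, so the antidiagonal equals the diagonal. Equation (23) shows that all other entries contribute $o(1/L)$ to the purity. It also gives $P(0;t)^2=o(1/L)$ for the one entry common to both lines. We have proved the second result.

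**Theorem 2.** *Let $\alpha<1$, and assume Eq. (3) and* (L$_\beta$). *Then $\mathrm{tr}\,\rho^2(t)$ lies between two positive multiples of $t^{-\alpha/2}$ for large $t$. Moreover,*

$$\lim_{t\to\infty}\frac{\mathrm{tr}\,\rho^2(t)}{\sum_lP(l;t)^2}=\begin{cases}1,&\beta\text{ generic},\\2,&\beta=0\text{ and }\rho_0\Pi=\rho_0.\end{cases} \tag{24}$$

*For generic $\beta$, the trace distance between $\rho(t)$ and its diagonal part tends to zero.*

To fix the amplitude, let $\Phi$ be the probability density with Fourier transform $E_\alpha(-D\zeta^2)$. It is the fractional-diffusion profile [22,23]

$$\Phi(x)=\frac{1}{2\sqrt D}M_{\alpha/2}\Big(\frac{|x|}{\sqrt D}\Big),\qquad M_\nu(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(1-\nu-\nu j)}.$$

It is continuous and decreases with $|x|$. Its tails obey $-\ln\Phi\propto|x|^{2/(2-\alpha)}$ to leading order.

Assume (L), so that almost every $\beta$ is generic and satisfies (L$_\beta$). For such $\beta$, Eq. (23) and the Arzelà–Ascoli theorem show that the densities $x\mapsto LP(\lfloor Lx\rfloor;t)$ are relatively compact in $L^2(\mathbb R)$ as $t\to\infty$.

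Any sequence of times has a subsequence along which Eq. (20) holds for almost every $\beta$ and all rational $\zeta$. By Eq. (22), every $L^2$ limit point along it must be $\Phi$. Put $\Phi_t=L^{-1}\Phi(\hat l/L)$. Along the subsequence, $L\|\rho-\Phi_t\|^2\to0$, and then $\|\rho-\Phi_t\|_1\to0$ by the window argument above.

Both quantities are bounded uniformly in $\beta$, by Theorem 1. Dominated convergence therefore applies, and Parseval's identity gives $\int\Phi^2dx=I_\alpha/\sqrt D$. This is our main result.

**Theorem 3.** *Let $\alpha<1$, and assume Eq. (3) and* (L). *For every initial state, with $0<D<\infty$ given by Eq. (18) and $I_\alpha$ by Eq. (2),*

$$\Big\langle\big\|\rho(t)-t^{-\alpha/2}\Phi(\hat l\,t^{-\alpha/2})\big\|_1\Big\rangle_\beta\to0,\qquad\Big\langle\Big|t^{\alpha/2}\,\mathrm{tr}\,\rho^2(t)-\frac{I_\alpha}{\sqrt D}\Big|\Big\rangle_\beta\to0. \tag{25}$$

The limiting profile has momentum width $\Delta p$, where $\Delta p^2=2\hbar^2Dt^\alpha/\Gamma(1+\alpha)$. Eliminating $D$ gives a relation for the purity, or mean fidelity, that contains neither $K$ nor the noise strength:

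$$\mathrm{tr}\,\rho^2\sim I_\alpha\sqrt{\frac{2}{\Gamma(1+\alpha)}}\ \frac{\hbar}{\Delta p}. \tag{26}$$

The prefactor tends to $1/\sqrt8\approx0.354$ as $\alpha\to0$, and to $1/\sqrt{4\pi}\approx0.282$ as $\alpha\to1$. The prefactor in Eq. (1) is $0.707$.

## VI. Discussion and conclusions

Our results establish the exponent $-\alpha/2$ predicted in Ref. [6] and extend it to noise events of any strength. They also revise that theory in three respects.

First, the purity is not generally given by the estimate $2\sum_lP^2$. In Ref. [6] the factor of two is attributed to speckle fluctuations, which would be present at any quasi-momentum. Equation (24) shows that in the purity it comes from parity. The numerical work of Ref. [6] used the even state $|p=0\rangle$, for which the factor is present. An atom with generic quasi-momentum has half of the estimated purity.

Second, the limiting profile is a Wright function, whose tails fall faster than exponentially for every $0<\alpha<1$. The double-sided exponential is its limit as $\alpha\to0$. This changes the amplitude in Eq. (26).

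Third, an infinite coherence time does not imply that coherence survives. For generic $\beta$, no measurement can asymptotically distinguish $\rho(t)$ from a classical mixture of momenta. The nonstationarity of the noise persists in the shape and width of that mixture.

The analysis has limits. Theorem 1 needs no localization, but Theorems 2 and 3 assume a bound on the noiseless spreading that we have not proved for $K\neq0$. The amplitude is established in the mean over $\beta$, and not at the single point $\beta=0$. The coefficient $D$ is defined by Eq. (18) and has no closed form here. We have not treated the intermediate-time Mittag-Leffler regime, nor a matching lower bound for $\alpha\ge1$.

Equations (24) and (26) relate an echo signal to a time-of-flight distribution without adjustable parameters. Both can serve as tests of decoherence in an engineered nonstationary reservoir.

## References

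[1] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[2] E. Ott, T. M. Antonsen, and J. D. Hanson, Phys. Rev. Lett. **53**, 2187 (1984).

[3] D. Cohen, Phys. Rev. A **44**, 2292 (1991).

[4] B. G. Klappauf, W. H. Oskay, D. A. Steck, and M. G. Raizen, Phys. Rev. Lett. **81**, 1203 (1998).

[5] H. Schomerus and E. Lutz, Phys. Rev. Lett. **98**, 260401 (2007).

[6] H. Schomerus and E. Lutz, *Controlled decoherence in a quantum Lévy kicked rotator*, arXiv:0801.4497.

[7] S. Sarkar *et al.*, Phys. Rev. Lett. **118**, 174101 (2017); arXiv:1607.05605.

[8] S. Paul *et al.*, *Non-monotonic diffusion rates in atom-optics Lévy kicked rotor*, arXiv:1904.12702.

[9] J. Schenker, *Diffusion in the mean for an ergodic Schrödinger equation perturbed by a fluctuating potential*, arXiv:1406.4932.

[10] W. De Roeck and J. Fröhlich, *Diffusion of a massive quantum particle coupled to a quasi-free thermal medium*, arXiv:0906.5178.

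[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XI.5 and XIV.3.

[12] J. Bourgain, Ann. Math. **156**, 249 (2002).

[13] Y. Shi and L. Wen, *All coupling Anderson localization in the quantum kicked rotor model*, arXiv:2611.18320.

[14] J. Nash, Am. J. Math. **80**, 931 (1958).

[15] M. J. Kastoryano and K. Temme, *Non-commutative Nash inequalities*, arXiv:1508.02522.

[16] N. Datta, Y. Pautrat, and C. Rouzé, *Contractivity properties of a quantum diffusion semigroup*, arXiv:1607.04242.

[17] C. Frohman and R. Gelca, Trans. Am. Math. Soc. **352**, 4877 (2000).

[18] P. Constantin, A. Kiselev, L. Ryzhik, and A. Zlatoš, Ann. Math. **168**, 643 (2008).

[19] N. Dungey, *Subordinated discrete semigroups of operators*, arXiv:0801.4557.

[20] S. R. S. Varadhan, Ann. Inst. H. Poincaré Probab. Stat. **31**, 273 (1995).

[21] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

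[22] R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).

[23] F. Mainardi, Yu. Luchko, and G. Pagnini, Fract. Calc. Appl. Anal. **4**, 153 (2001).
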